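\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sign}{\operatorname{sign}}
\newcommand{\spn}{\operatorname{span}_a}
\newcommand{\ve}{\varepsilon}
\newcommand{\bi}{\mathbf{b}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\col}[2]{\begin{pmatrix}#1\\ #2\end{pmatrix}}
\numberwithin{equation}{section}

\begin{document}
\title[Invariants of rational links read from one strand]
{Invariants of rational links read from one strand of the alternating diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

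\begin{abstract}
Diao, Ernst and Hetyei expressed the braid index and the HOMFLY polynomial
of an oriented rational link in terms of its reduced alternating diagram.
Their proof converts a continued fraction to all-even form and then applies
theorems of Murasugi and of Lickorish and Millett. We give a short proof that
needs neither the conversion nor these theorems. One strand of the diagram
runs against its two neighbors, and we cut the diagram wherever this strand
lies between them. Each piece contributes one $2\times2$ matrix to the HOMFLY
polynomial and one string to a minimal braid. The argument applies to every
fraction and every orientation. It uses only the existence of the HOMFLY
polynomial and the Morton--Franks--Williams inequality.
\end{abstract}

\maketitle

\section{Introduction}

The HOMFLY polynomial~\cite{Fr,Pr} is the invariant
$\PP(K)\in\mathbb Z[a^{\pm1},z^{\pm1}]$ of oriented links that equals $1$ on
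the unknot and satisfies
\begin{equation}\label{eq:skein}
a\,\PP(K_-)-a^{-1}\PP(K_+)=z\,\PP(K_0).
\end{equation}
Here $K_+$, $K_-$ and $K_0$ differ at one place, where they have a positive
crossing, a negative crossing and the oriented smoothing, respectively. Write
$\spn$ for the difference between the highest and lowest exponents of $a$ in
a polynomial. Morton~\cite{Mo} and Franks and Williams~\cite{FW} proved that
the braid index of every oriented link satisfies
\begin{equation}\label{eq:MFW}
\bi(K)\ge 1+\tfrac12\spn\PP(K).
\end{equation}

For rational links, Lickorish and Millett~\cite{LM} wrote $\PP(K)$ as a matrix
product, and Murasugi~\cite{Mu} determined $\bi(K)$ by showing
that~\eqref{eq:MFW} is an equality. These results, like the closed formula of
Duzhin and Shkolnikov~\cite{Du}, start from a continued fraction with even
partial denominators. The corresponding diagram is seldom minimal.

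Diao, Ernst, Hetyei and Liu~\cite{DEHL} obtained the braid index from the
minimal diagram. They deduced it from a theory of Seifert circle reductions
that covers many other alternating links. Diao, Ernst and Hetyei~\cite{DEH}
then gave a proof specific to rational links, and also found a formula for
$\PP(K)$. They split the continued fraction into primitive blocks, convert the
blocks to all-even form, follow the crossing signs with an automaton, and
substitute the outcome into the theorems of~\cite{Mu} and~\cite{LM}. The two
resulting formulas are \cite[Theorems 5.5 and 7.5]{DEH}.

Here we prove both formulas on the alternating diagram itself. Of the three
strands that carry the crossings, exactly one runs from right to left. In
Section~\ref{sec:exc} we cut the diagram into the \emph{excursions} that this
strand makes from the middle position. In Section~\ref{sec:homfly} a single
skein recurrence gives the matrix of an excursion, and grouping the factors by
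twistbox gives the HOMFLY formula (Theorem~\ref{thm:homfly}). In
Section~\ref{sec:braid} we show that a diagram with $m$ excursions has braid
index $m+1$ (Theorem~\ref{thm:braid}): each matrix adds $2$ to the $a$-span,
and drawing the strand as a staircase produces a braid on $m+1$ strings.
Section~\ref{sec:connect} restates the results in the terms
of~\cite{DEH,DEHL}. Apart from~\eqref{eq:skein} and~\eqref{eq:MFW}, no earlier
result is used. Theorem~\ref{thm:homfly} does not assume that an all-even form
exists, so it is a formula of the kind asked for in the introduction
of~\cite{DEH}.

Several ingredients are borrowed. The matrices $\M(2r)$ are those
of~\cite{LM}, and the use of Fibonacci polynomials for their powers is
from~\cite{DEH}. The position of the leftward strand is essentially the
information kept by the automata of~\cite{DEH,DH}. Cohen~\cite{Co} and Cohen
and Lowrance~\cite{CL} follow the same orientations to count Seifert circles.
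Lemma~\ref{lem:braiding} is a standard form of Alexander's
trick~\cite{Al,Cr}. The closest precedent for our use of it is the proof of
Ohyama's inequality by No, Oh and Yoo~\cite{NOY}. What we add is the
decomposition into excursions, from which the matrix formula and both bounds
on the braid index can be read.

\section{Cutting a rational link diagram into excursions}\label{sec:exc}

Consider four horizontal strands at \emph{levels} $1,2,3,4$, numbered from the
top. Let $X$ denote a crossing between levels $2$ and $3$, and $Y$ a crossing
between levels $1$ and $2$. In both, the strand whose right end is at level
$2$ passes over. The switched crossings are $X^{-1}$ and $Y^{-1}$. We close
the strands, on the left or on the right, by one of two pairs of caps:
\[
C_X \text{ joins $1$ to $2$ and $3$ to $4$},\qquad
C_Y \text{ joins $2$ to $3$ and $1$ to $4$}.
\]
A word $w=w_1\cdots w_c$ in $X$ and $Y$ gives the alternating diagram
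$D(w)=C_{w_1}w\,C_{w_c}$; see Figure~\ref{fig:main}. We will use the isotopies
\begin{gather}
XC_Y=C_Y,\qquad YC_X=C_X,\label{eq:kink}\\
X^{\pm1}C_X=Y^{\pm1}C_Y,\qquad C_XX=C_YY.\label{eq:end}
\end{gather}
Those in~\eqref{eq:kink} are Reidemeister I moves. In each equation
of~\eqref{eq:end}, both sides consist of an arc from level $1$ to level $3$
and an arc from level $2$ to level $4$, crossing once, with the same arc on
top.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \y/\lev in {3/1,2/2,1/3,0/4} \node at (-0.9,\y) {\small $\lev$};
\draw[line width=1.7pt] (-0.4,2)--(0,2)--(0.38,1.62)
  (0.62,1.38)--(1,1)--(2,1)--(3.38,2.38)
  (3.62,2.62)--(4,3)--(5,2)--(5.4,2);
\draw (-0.4,2)--(-0.4,3)--(1,3)--(2.38,1.62)
  (2.62,1.38)--(3,1)--(5.4,1)--(5.4,2);
\draw (1.62,2.62)--(2,3)--(3,3)--(4,2)--(4.38,2.38)
  (4.62,2.62)--(5,3)--(5.8,3)--(5.8,0)--(-0.4,0)--(-0.4,1)--(0,1)--(1.38,2.38);
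\draw[->] (3,0)--(2.5,0);
\draw[->,line width=1.7pt] (1.8,1)--(1.35,1);
\foreach \x/\lab in {0.5/X,1.5/Y,2.5/X,3.5/Y,4.5/Y}
  \node at (\x,3.45) {\small $\lab$};
\begin{scope}[xshift=7.6cm]
\draw[line width=1.7pt] (-0.4,1.2)--(0.03,1.2)
  (0.37,1.2)--(2.55,1.2)--(2.55,2.45)--(3.38,2.45)
  (3.72,2.45)--(4.15,2.45)--(4.15,1);
\draw (-0.4,1.2)--(-0.4,3)--(1,3)--(2.44,1.56)
  (2.66,1.34)--(3,1)--(4.15,1);
\draw (1.62,2.62)--(2,3)--(3,3)--(4,2)--(4.05,2.05)
  (4.26,2.26)--(5,3)--(5.8,3)--(5.8,0)--(-0.4,0)--(-0.4,1)--(0,1)--(1.38,2.38);
\draw[->] (3,0)--(2.5,0);
\draw[->,line width=1.7pt] (1.8,1.2)--(1.35,1.2);
\end{scope}
\end{tikzpicture}
\caption{Left: the diagram $D(XYX\cdot YY)$ of $5/8=[0,1,1,1,2]$, with the
return strand in bold. Right: the same diagram with that strand drawn as a
staircase.}
\label{fig:main}
\end{figure}

Let
\[
p/q=[0,a_1,\ldots,a_n]=1/(a_1+1/(a_2+\cdots+1/a_n)),\qquad 0<|p/q|<1,
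\]
where the $a_i$ are nonzero integers with a common sign $s$. If $s=1$, the
\emph{standard diagram} of this continued fraction is
$D(X^{a_1}Y^{a_2}X^{a_3}\cdots)$. If $s=-1$, it is the mirror image of the
standard diagram of $[0,|a_1|,\ldots,|a_n|]$. It has at least two crossings.
The $|a_i|$ crossings that come from $a_i$ form the \emph{twistbox} $B_i$.

Throughout, $D$ is such a diagram with an arbitrary orientation, and $K$ is
the link it represents. A crossing is \emph{parallel} if its strands both run
rightward or both run leftward, and \emph{antiparallel} otherwise. All
crossings in $B_i$ are of the same kind and have the same crossing sign
$\ve_i$. By the right-hand rule, $X$ is positive exactly when it is
antiparallel, and $Y$ is positive exactly when it is parallel. Hence
\begin{equation}\label{eq:sign}
B_i\text{ is antiparallel}\iff \ve_i=(-1)^{i-1}s .
\end{equation}
Our formulas involve the following numbers:
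\begin{itemize}
\item $t$ is the number of antiparallel crossings of $D$;
\item $e\in\{0,1,2\}$ counts how many of the first and last crossings of $D$
are parallel;
\item $\nu_i\in\{0,1,2\}$ is the number of parallel twistboxes among
$B_{i-1}$ and $B_{i+1}$, where $B_0$ and $B_{n+1}$ are not counted.
\end{itemize}

Reversing all components changes none of these data, nor $\PP(K)$ or $\bi(K)$.
So we let the bottom strand run leftward. A vertical line meets as many
leftward as rightward strands, so exactly one of the three upper strands runs
leftward. We call it the \emph{return strand} $R$. In spite of its
orientation, we always scan it from left to right. For the rest of this
section let $s=1$.

\begin{lemma}\label{lem:R}
The return strand has the following properties.
\begin{enumerate}
\item A crossing is antiparallel if and only if it lies on $R$. In that case
$R$ is at level $2$ on exactly one side of it.
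\item If $R$ is at level $3$ on one side of a crossing, the crossing is
positive. If $R$ is at level $1$ there, it is negative.
\item Two adjacent twistboxes are both antiparallel if $R$ is at level $2$
between them. Otherwise exactly one of them is antiparallel.
\item At either end of the diagram, $R$ is at level $2$ if and only if the
crossing at that end is antiparallel.
\end{enumerate}
\end{lemma}
\begin{proof}
A strand at level $1$ takes part in $Y$ only, a strand at level $3$ in $X$
only, and a strand at level $2$ in both. This gives (1)--(3). The strand
joined by a cap to the bottom strand runs rightward. So $R$ is at level $1$ or
$2$ next to $C_X$, and at level $2$ or $3$ next to $C_Y$. This gives (4).
\end{proof}

\begin{definition}
A \emph{positive excursion} is a word $XY^kX$, and a \emph{negative excursion}
is a word $YX^kY$, where $k\ge0$. We say that $C_X$ \emph{matches} the
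positive excursions and $C_Y$ matches the negative ones.
\end{definition}

\begin{proposition}\label{prop:exc}
After changing at most the first and last letters of its word, we have
$D=D(E_1\cdots E_m)$, where the $E_j$ are excursions and $R$ is at level $2$
exactly at the ends of the $E_j$. Moreover $m=(t+e)/2$.
\end{proposition}
\begin{proof}
At each end where the crossing is parallel, use~\eqref{eq:end} to replace its
letter by the other one. The return strand missed the old letter, so it passes
through the new one. It now has $t+e$ crossings, and it begins and ends at
level $2$ by Lemma~\ref{lem:R}(4). If $R$ leaves level $2$ at a letter $X$, it
stays at level $3$ until the next $X$ brings it back. If it leaves at a letter
$Y$, it stays at level $1$ until the next $Y$. So the word is a product of
excursions, each containing two crossings of $R$.
\end{proof}

\section{The HOMFLY polynomial of rational links}\label{sec:homfly}

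By~\eqref{eq:skein}, the two-component unlink has polynomial
$\delta=(a-a^{-1})/z$. Put
\[
\M(2r)=\begin{pmatrix}(1-a^{-2r})/\delta & a^{-2r}\\ 1&0\end{pmatrix}
\quad(r\in\mathbb Z),
\]
and, for $\ve=\pm1$,
\[
A_\ve=\M(-2\ve)=\begin{pmatrix}-\ve za^{\ve}&a^{2\ve}\\1&0\end{pmatrix},
\qquad
J=\M(0)=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Multiplying out gives
\begin{equation}\label{eq:add}
\M(2r)\,J\,\M(2r')=\M(2r+2r').
\end{equation}

Let $T$ be an oriented tangle with four ends on its right side, of which those
at levels $2$ and $4$ point leftward. Both $TC_X$ and $TC_Y$ are then oriented
links. We set $u(T)=\PP(TC_X)$ and $v(T)=\PP(TC_Y)$.

\begin{lemma}\label{lem:step}
For every $k\ge0$,
\[
\col{u(TXY^kX)}{v(TXY^kX)}=A_+^{k+1}\col{v(T)}{u(T)},\qquad
\col{v(TYX^kY)}{u(TYX^kY)}=A_-^{k+1}\col{u(T)}{v(T)}.
\]
\end{lemma}
\begin{proof}
Let $g_j=\PP(TXY^jC_Y)$ for $j\ge-1$. The letters $Y$ here are parallel and
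positive, so~\eqref{eq:skein} gives $g_{j+1}=-az\,g_j+a^2g_{j-1}$ for $j\ge0$.
Thus
\[
\col{g_{k+1}}{g_k}=A_+^{k+1}\col{g_0}{g_{-1}}.
\]
By~\eqref{eq:kink}, $g_0=v(T)$ and $g_k=v(TXY^kX)$. By~\eqref{eq:end},
$g_{-1}=\PP(TXX^{-1}C_X)=u(T)$ and $g_{k+1}=u(TXY^kX)$. This proves the first
equation. For the second, exchange $X$ and $Y$. The parallel crossings are
then negative, and the recurrence is $g_{j+1}=a^{-1}z\,g_j+a^{-2}g_{j-1}$.
\end{proof}

\begin{theorem}\label{thm:homfly}
For every orientation of the standard diagram of $[0,a_1,\ldots,a_n]$,
\begin{equation}\label{eq:homfly}
\PP(K)=\begin{pmatrix}1&0\end{pmatrix}\HH_n\HH_{n-1}\cdots\HH_1\col{1}{\delta},
\end{equation}
where
\[
\HH_i=\begin{cases}
\M(-2\ve_i)^{|a_i|-1}&\text{if $B_i$ is parallel,}\\
\M\bigl(-\ve_i(|a_i|+\nu_i)\bigr)&\text{if $B_i$ is antiparallel.}
\end{cases}
\]
In the second case $|a_i|+\nu_i$ is even.
\end{theorem}
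\begin{proof}
By~\eqref{eq:skein}, taking the mirror image substitutes $(a^{-1},-z)$ for
$(a,z)$. This fixes $\delta$ and turns $\M(2r)$ into $\M(-2r)$. Since every
$\ve_i$ changes sign too, we may assume $s=1$.

Apply Lemma~\ref{lem:step} to $E_1,\ldots,E_m$ in turn. The closure matching
the excursion is the second entry of the input vector and the first entry of
the output vector. The left caps match $E_1$, so the first input is
$(1,\delta)^{\mathsf T}$. The right caps match $E_m$, so $\PP(K)$ is the first
entry of the last output. Between two excursions the entries must be exchanged
exactly when the excursions have the same sign.

Call the space between two consecutive crossings a \emph{gap}. The excursions
$XY^kX$ and $YX^kY$ contain $k+1$ gaps each. So the product just described has
one factor for each gap, applied in order from the leftmost gap to the
rightmost:
\begin{itemize}
\item $A_+$ if $R$ is at level $3$, and $A_-$ if $R$ is at level $1$;
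\item $J$ if $R$ is at level $2$ between equal letters;
\item the identity if $R$ is at level $2$ between different letters.
\end{itemize}
Call the gaps of the first kind \emph{outer}. The first and last gaps are
outer, so their factors do not depend on the end letters. We may therefore
read all factors from the original word $X^{a_1}Y^{a_2}\cdots$.

Now group the factors by twistbox. Assign to each twistbox the gaps inside it.
Assign an outer gap between two twistboxes to the antiparallel one, which is
unique by Lemma~\ref{lem:R}(3). The remaining gaps carry the identity. By
Lemma~\ref{lem:R}(2), every outer gap assigned to $B_i$ carries $A_{\ve_i}$.

A parallel $B_i$ receives $a_i-1$ gaps, all outer, and contributes
$A_{\ve_i}^{a_i-1}$. Along an antiparallel $B_i$, outer gaps alternate with
gaps at level $2$. If it receives $r$ outer gaps, then by~\eqref{eq:add} it
contributes
\[
A_{\ve_i}JA_{\ve_i}J\cdots JA_{\ve_i}=\M(-2r\ve_i).
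\]
Each of its $a_i$ crossings borders exactly one outer gap. By
Lemma~\ref{lem:R}(3) and (4), exactly $\nu_i$ of these $r$ gaps lie at an end
of $B_i$. They border one crossing of $B_i$, and the others border two. Hence
$a_i=2r-\nu_i$.
\end{proof}

\begin{example}\label{ex:52}
The fraction $3/7=[0,2,3]$ has no all-even form. In its diagram $D(XXYYY)$ the
return strand starts at level $1$, so $B_1$ is parallel, $B_2$ is
antiparallel, and $\ve_1=\ve_2=-1$. The excursions are $YXY\cdot YY$. We obtain
the polynomial of the knot $5_2$:
\[
\begin{pmatrix}1&0\end{pmatrix}\M(4)\M(2)\col{1}{\delta}
=a^{-2}+a^{-4}-a^{-6}+(a^{-2}+a^{-4})z^2.
\]
\end{example}

\section{The braid index of rational links}\label{sec:braid}

In the two propositions of this section, $D=D(E_1\cdots E_m)$ is as in
Proposition~\ref{prop:exc}.

\begin{proposition}\label{prop:span}
We have $\spn\PP(K)=2m$.
\end{proposition}
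\begin{proof}
Define the Fibonacci polynomials by $F_0=0$, $F_1=1$ and
$F_{r+1}(x)=xF_r(x)+F_{r-1}(x)$. For $r\ge1$ they are monic, hence nonzero.
Evaluating them at $x=-\ve z$, we get by induction on $r\ge1$
\begin{equation}\label{eq:power}
A_\ve^{\,r}=a^{\ve r}
\begin{pmatrix}F_{r+1}&a^{\ve}F_r\\ a^{-\ve}F_r&F_{r-1}\end{pmatrix}.
\end{equation}
Let $u_j$ and $v_j$ be the values of $u$ and $v$ on the part of $D$ ending
with $E_j$, or on the left caps if $j=0$. If $E_j$ has sign $\ve$ and $r+1$
letters, Lemma~\ref{lem:step} reads
\begin{equation}\label{eq:uv}
\begin{aligned}
a^{-\ve r}u_j&=aF_r\,u_{j-1}+F_{r+\ve}\,v_{j-1},\\
a^{-\ve r}v_j&=F_{r-\ve}\,u_{j-1}+a^{-1}F_r\,v_{j-1}.
\end{aligned}
\end{equation}
The common factor $a^{-\ve r}$ shifts all exponents of $a$ equally, so we drop
it. We prove two claims by induction on $j\ge1$.
\begin{enumerate}
\item[(i)] The exponents of $a$ in $u_j$ and $v_j$ lie in an interval
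$[\alpha,\beta]$ with $\beta-\alpha=2j+1$, where $\beta$ occurs in $u_j$ and
$\alpha$ occurs in $v_j$.
\item[(ii)] If $E_j$ is positive then $\spn u_j=2j$. If $E_j$ is negative then
$\spn v_j=2j$.
\end{enumerate}
For $j=m$, claim (ii) is the proposition.

If $E_1$ is positive, then $(u_0,v_0)=(\delta,1)$, and~\eqref{eq:uv} gives
\[
-z\,u_1=F_{r+2}-a^2F_r,\qquad -z\,v_1=a^{-1}F_{r+1}-aF_{r-1}.
\]
If $E_1$ is negative, then $(u_0,v_0)=(1,\delta)$, and
\[
z\,u_1=aF_{r+1}-a^{-1}F_{r-1},\qquad z\,v_1=F_{r+2}-a^{-2}F_r.
\]
Both claims hold, with the intervals $[-1,2]$ and $[-2,1]$ respectively.

Assume (i) for $j-1$, with the interval $[\alpha,\beta]$. By~\eqref{eq:uv}, the
exponents of $u_j$ lie in $[\alpha,\beta+1]$. The exponent $\beta+1$ occurs,
since it occurs in the first summand and not in the second. If $\ve=1$, then
$\alpha$ also occurs, since it occurs in the second summand and not in the
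first. In the same way the exponents of $v_j$ lie in $[\alpha-1,\beta]$, the
exponent $\alpha-1$ occurs, and $\beta$ occurs if $\ve=-1$. As
$\beta-\alpha=2j-1$, this proves (i) and (ii) for $j$.
\end{proof}

\begin{lemma}\label{lem:braiding}
Suppose that the abscissa on an oriented polygonal link diagram decreases only
along $N$ horizontal edges. Suppose that these edges lie on distinct lines and
pass under at all their crossings. Then the link is a closed braid on $N$
strings.
\end{lemma}
\begin{proof}
Place the diagram on the outside of a large cylinder with vertical axis, and
lift the overcrossings slightly outward. The total angle through which the
link turns about the axis is $0$. The $N$ edges become arcs of $N$ different
circles, which bound disjoint horizontal discs whose interiors miss the link.
Keeping its endpoints fixed, sweep each edge across its disc until it runs just
inside the complementary arc of its circle. Each sweep adds $2\pi$ to the
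total angle. The angle now increases along the whole link, except on vertical
edges, where it is constant. Tilting these edges slightly gives a closed braid
on $N$ strings.
\end{proof}

\begin{proposition}\label{prop:upper}
The link $K$ is a closed braid on $m+1$ strings.
\end{proposition}
\begin{proof}
The return strand passes under at the first letter of each excursion and over
at the last. We redraw it as a staircase with the undercrossings on horizontal
edges and the overcrossings on vertical ones, as in Figure~\ref{fig:main}.

Draw each letter as the two diagonals of a unit square and each cap as a
vertical segment. Choose numbers $1>d_1>d_1'>d_2>d_2'>\cdots>d_m>d_m'>0$. Let
$\ell_j$ be the horizontal line at distance $d_j$ from level $2$, on the side
that $R$ visits during $E_j$. In the last square of $E_j$, the strand under $R$
moves away from level $2$ on that side. Let $x_j$ be the abscissa at which its
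distance from level $2$ is $d_j'$. Let $x_0$ be the abscissa of the left cap
attached to $R$.

Replace $R$ by the segments of $\ell_j$ from $x_{j-1}$ to $x_j$, for
$1\le j\le m$, joined by vertical edges at $x_1,\ldots,x_{m-1}$. Each of the
two caps attached to $R$ leaves level $2$ on the side that the adjacent
excursion does not visit. Extend the left one to $\ell_1$. Slide the right one
to $x_m$ and extend it to $\ell_m$.

Since $d_{j-1}'>d_j>d_j'$ (with $d_0'=1$), the edge on $\ell_j$ has exactly one
crossing, in the first square of $E_j$. Since $d_j>d_j'>d_{j+1}$ (with
$d_{m+1}=0$), the vertical edge at $x_j$ has exactly one crossing, in the last
square of $E_j$. So the staircase crosses the same arcs as $R$, in the same
squares and the same order. With the old over- and undercrossings, it gives
$D$ up to planar isotopy. The abscissa now decreases only along the bottom
strand and the $m$ horizontal edges of the staircase, and
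Lemma~\ref{lem:braiding} applies with $N=m+1$.
\end{proof}

\begin{theorem}\label{thm:braid}
For every orientation of the standard diagram of $[0,a_1,\ldots,a_n]$,
\[
\bi(K)=1+\tfrac12\spn\PP(K)=1+\frac{t+e}{2}.
\]
\end{theorem}
\begin{proof}
None of the three quantities changes under taking the mirror image, so let
$s=1$. By Proposition~\ref{prop:span}, inequality~\eqref{eq:MFW} and
Proposition~\ref{prop:upper},
\[
m+1=1+\tfrac12\spn\PP(K)\le\bi(K)\le m+1 .
\]
Finally, $m=(t+e)/2$ by Proposition~\ref{prop:exc}.
\end{proof}

\begin{example}
In Example~\ref{ex:52} we have $t=3$ and $e=1$, so $\bi(K)=3$. In the diagram
of $23/53=[0,2,3,3,2]$, the two middle twistboxes are antiparallel and the
other two are parallel. Thus $t=6$, $e=2$ and $\bi(K)=5$. The method
of~\cite{DEH} reaches this value by passing to $30/53$; see
\cite[Remark 5.6]{DEH}.
\end{example}

\section{Connecting with the earlier formulas}\label{sec:connect}

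In~\cite{DEH} the formulas are stated in terms of crossing signs, for diagrams
in \emph{preferred standard form}. This condition means that $\ve_1=s$, or
equivalently that $B_1$ is antiparallel.

\begin{corollary}[{\cite[Theorem 5.5]{DEH}}]\label{cor:braid}
If $D$ is in preferred standard form and all $a_i>0$, then
\[
\bi(K)=1+\frac12\Biggl(\sum_{i\text{ odd},\ \ve_i=\ve_1}a_i
+\sum_{i\text{ even},\ \ve_i=-\ve_1}a_i\Biggr)+c,
\]
where $c=0$ if $\ve_n=(-1)^{n-1}\ve_1$ and $c=1/2$ otherwise.
\end{corollary}
\begin{proof}
By~\eqref{eq:sign}, the two sums add up to $t$, and $c=e/2$.
\end{proof}

\begin{corollary}[\cite{DEHL}; see {\cite[Theorem 6.1 and Remark 6.2]{DEH}}]
\label{cor:DEHL}
If $n$ is odd, then for every orientation
\[
\bi(K)=1+\frac{2-s\ve_1-s\ve_n}{4}+\frac12\sum_{\ve_i=(-1)^{i-1}s}|a_i|.
\]
\end{corollary}
\begin{proof}
By~\eqref{eq:sign}, the sum is $t$, and $e=(1-s\ve_1)/2+(1-s\ve_n)/2$.
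\end{proof}

Both expressions compute the braid index, which is the same for a link and its
mirror image. Their agreement, stated in \cite[Theorems 6.3 and 6.4]{DEH},
follows.

\begin{corollary}[{\cite[Theorem 7.5]{DEH}}]\label{cor:homfly}
If $D$ is in preferred standard form, then the factors in~\eqref{eq:homfly}
are as follows.
\begin{enumerate}
\item If $i=1$ or $\ve_i\ne\ve_{i-1}$, then $\HH_i$ is $\M(-\ve_i|a_i|)$ for
even $a_i$ and $\M(-\ve_i(|a_i|+1))$ for odd $a_i$.
\item If $\ve_i=\ve_{i-1}=(-1)^{i-1}s$, then $\HH_i$ is $\M(-\ve_i(|a_i|+2))$
for even $a_i$ and $\M(-\ve_i(|a_i|+1))$ for odd $a_i$.
\item If $\ve_i=\ve_{i-1}=(-1)^{i}s$, then, with $k=|a_i|$, $\ve=\ve_i$ and
$F_{-1}=1$,
\[
\HH_i=\begin{pmatrix}
a^{\ve(k-1)}F_{k}(-\ve z)&a^{\ve k}F_{k-1}(-\ve z)\\
a^{\ve(k-2)}F_{k-1}(-\ve z)&a^{\ve(k-1)}F_{k-2}(-\ve z)
\end{pmatrix}.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
By~\eqref{eq:sign} and Lemma~\ref{lem:R}(3), adjacent twistboxes have
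different signs exactly when both are antiparallel. So $B_i$ is antiparallel
with $\nu_i\in\{0,1\}$ in case (1), and with $\nu_i\in\{1,2\}$ in case (2). In
both cases $\nu_i$ is determined by the fact that $|a_i|+\nu_i$ is even. In
case (3), $B_i$ is parallel, and the displayed matrix is $A_\ve^{k-1}$
by~\eqref{eq:power}.
\end{proof}

\begin{remark}
The statement in~\cite{DEH} also assumes a primitive block decomposition,
which is not needed here. Corollary~\ref{cor:homfly} corrects two misprints in
the arXiv version of that statement. First, $a_i$ and $s$ are printed in the
matrices for $i>1$ where we have $|a_i|$ and $1$. This matters only when
$s=-1$. Second, the Fibonacci indices printed in the last case are larger than
ours by one. The block formula preceding \cite[Example 7.4]{DEH} shows that the
$(|a_i|-1)$st power is intended. With the printed indices, the trefoil
$[0,1,1,1]$ would receive $a^{-1}$ times the polynomial of a $(2,4)$ torus
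link.

The normalization~\eqref{eq:skein} is the one that fits the matrices and
crossing signs of~\cite{DEH}. For the normalization
$a\PP(K_+)-a^{-1}\PP(K_-)=z\PP(K_0)$ of~\cite{DEHL}, replace every $\M(2r)$ in
Theorem~\ref{thm:homfly} by $\M(-2r)$.
\end{remark}

We have not used all-even continued fractions. The conversion to that form,
carried out in \cite[Section 3 and Theorem 4.4]{DEH}, can also be stated in
terms of parallel and antiparallel twistboxes, and we close with it.

\begin{proposition}
Let $D$ be in preferred standard form. In $(a_1,\ldots,a_n)$, replace $a_i$ by
the even number $\ve_i(|a_i|+\nu_i)$ if $B_i$ is antiparallel, and by
$|a_i|-1$ copies of $2\ve_i$ if $B_i$ is parallel. If the resulting list is
$(c_1,\ldots,c_N)$, then
\[
p/q=[0,c_1,-c_2,c_3,\ldots,(-1)^{N-1}c_N].
\]
\end{proposition}
\begin{proof}
Changing $s$ negates both sides, so let $s=1$. Write
\[
\langle x_1,x_2,\ldots\rangle=x_1-1/\langle x_2,\ldots\rangle
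=[x_1,-x_2,x_3,\ldots].
\]
The map $\xi\mapsto2-1/\xi$ sends $1+1/\eta$ to $1+1/(\eta+1)$. Applying it
$k-1$ times to $1+y$ gives $1+1/(k-1+1/y)$, whose reciprocal is
$1-1/(k+1/y)$. This proves the classical identity
\begin{equation}\label{eq:cf}
[x,k,y]=\langle x+1,\underbrace{2,\ldots,2}_{k-1},y+1\rangle
\qquad(k\ge1,\ 0<y\le\infty).
\end{equation}

Let $y_i=[a_i,\ldots,a_n]$ and $y_{n+1}=\infty$. Let $\lambda_i=1$ if $B_i$
has a parallel left neighbor, and $\lambda_i=0$ otherwise. We claim that, for
antiparallel $B_i$, the part of the list starting with the entry of $B_i$ has
value $\langle\cdots\rangle=\ve_i(y_i+\lambda_i)$. This is clear for $i=n$,
and we use downward induction. If $B_{i+1}$ is antiparallel, then
$\ve_{i+1}=-\ve_i$, and the value is $\ve_i(a_i+\lambda_i)+\ve_i/y_{i+1}$, as
claimed. If $B_{i+1}$ is parallel, it has sign $\ve_i$, and so does the
antiparallel twistbox $B_{i+2}$ if it exists. The claim is then~\eqref{eq:cf}
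with $x=a_i+\lambda_i$, $k=a_{i+1}$ and $y=y_{i+2}$. Taking $i=1$ gives
$\langle c_1,\ldots,c_N\rangle=q/p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} J.W.~Alexander, A lemma on systems of knotted curves,
{\it Proc.\ Nat.\ Acad.\ Sci.\ U.S.A.} \textbf{9} (1923), 93--95.

\bibitem{Co} M.~Cohen, A lower bound on the average genus of a 2-bridge knot,
arXiv:2108.00563.

\bibitem{CL} M.~Cohen and A.M.~Lowrance, The average genus of a 2-bridge knot
is asymptotically linear, arXiv:2205.06122.

\bibitem{Cr} P.R.~Cromwell, Embedding knots and links in an open book I: Basic
properties, {\it Topology Appl.} \textbf{64} (1995), 37--58.

\bibitem{DEH} Y.~Diao, C.~Ernst and G.~Hetyei, Invariants of rational links
represented by reduced alternating diagrams, {\it SIAM J.\ Discrete Math.}
\textbf{34} (2020), 1944--1968. Statement numbers refer to arXiv:1908.09458.

\bibitem{DEHL} Y.~Diao, C.~Ernst, G.~Hetyei and P.~Liu, A diagrammatic
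approach for determining the braid index of alternating links,
arXiv:1901.09778.

\bibitem{DH} Y.~Diao and G.~Hetyei, Generalized formulas for the Jones
polynomial of a rational link, arXiv:2603.21049.

\bibitem{Du} S.~Duzhin and M.~Shkolnikov, A formula for the HOMFLY polynomial
of rational links, {\it Arnold Math.\ J.} \textbf{1} (2015), 345--359.

\bibitem{FW} J.~Franks and R.F.~Williams, Braids and the Jones polynomial,
{\it Trans.\ Amer.\ Math.\ Soc.} \textbf{303} (1987), 97--108.

\bibitem{Fr} P.~Freyd, D.~Yetter, J.~Hoste, W.B.R.~Lickorish, K.~Millett and
A.~Ocneanu, A new polynomial invariant of knots and links,
{\it Bull.\ Amer.\ Math.\ Soc.} \textbf{12} (1985), 239--246.

\bibitem{LM} W.B.R.~Lickorish and K.C.~Millett, A polynomial invariant of
oriented links, {\it Topology} \textbf{26} (1987), 107--141.

\bibitem{Mo} H.R.~Morton, Seifert circles and knot polynomials,
{\it Math.\ Proc.\ Cambridge Philos.\ Soc.} \textbf{99} (1986), 107--109.

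\bibitem{Mu} K.~Murasugi, On the braid index of alternating links,
{\it Trans.\ Amer.\ Math.\ Soc.} \textbf{326} (1991), 237--260.

\bibitem{NOY} S.~No, S.~Oh and H.~Yoo, Bisected vertex leveling of plane
graphs: braid index, arc index and delta diagrams, arXiv:1806.09719.

\bibitem{Pr} J.~Przytycki and P.~Traczyk, Conway algebras and skein
equivalence of links, {\it Proc.\ Amer.\ Math.\ Soc.} \textbf{100} (1987),
744--748.

\end{thebibliography}
\end{document}
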